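\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{c_{\mathrm A}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A Short Proof of Exponential Ergodicity for a Degenerate Reflected SDE with Stable Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pang and You proved that a reflected join-the-shortest-queue equation driven by spectrally positive stable noise is exponentially ergodic in total variation, weighted polynomially in idleness and exponentially in the queue.
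We give a short, self-contained proof for the full range of weights.
The equation reduces to one scalar running-supremum equation.
Gronwall's inequality and Fatou's lemma then show that the weight itself satisfies a drift inequality at time one, and the intermediate value theorem gives a minorization at the same time on every compact set.
The proof uses no generator, constructs no auxiliary Lyapunov function, and needs no information about the noiseless dynamics.
We also recover the exact stationary moment domain without tail asymptotics.

\medskip
\noindent\textbf{Keywords:} reflected stochastic differential equation, stable L\'evy process, join-the-shortest-queue, exponential ergodicity, minorization

\smallskip
\noindent\textbf{MSC classification:} Primary: 60H10, 60J25; secondary: 60G52, 60K25
\end{abstract}

\section{Introduction}\label{sec:intro}

Under join-the-shortest-queue (JSQ) routing, a heavily loaded system with many servers is described by two quantities: the scaled number $I$ of idle servers and the scaled number $Q$ of servers at which a customer is waiting.
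Pang and You \cite{PY} model this pair, for heavy-tailed interarrival times, by a reflected stochastic differential equation (SDE) with $\alpha$-stable input.
The input acts on $I$ alone.
The queue decays exponentially and is replenished only by the regulator that keeps $I$ nonnegative.

This structure puts two obstacles in the way of an ergodic theorem.
First, the decay of a large queue is almost entirely offset by the regulator, so stability depends on the much smaller drift that remains.
Second, a one-dimensional noise has to produce overlap between two-dimensional transition laws, although it reaches the second coordinate only at the boundary.
We show that both obstacles can be removed by elementary estimates on a single path over a unit time interval.

\subsection{Main results and approach}

We reprove the main ergodic theorem of Pang and You (\cite{PY}, Theorem~1), including the existence and uniqueness of the invariant law.
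It asserts exponential convergence in total variation with weight $W(i,q)=(1+i)^p\e^{\theta q}$ for all $0<p<\alpha$ and all $\theta>0$ below a critical value $\theta_c$ (Theorem~\ref{thm:main}).
Positive Harris recurrence and the exact moment domain, which are Proposition~3 and Theorem~4 of \cite{PY}, follow in a few lines each (Corollaries~\ref{cor:harris} and~\ref{cor:moments}).
We do not revisit their other results on the invariant law.

The process $\e^tQ_t$ solves a closed scalar equation, and we take all our estimates from it.
For the drift, we bound the ratio $W(Y_1)/W(Y_0)$, where $Y=(I,Q)$, by one integrable random variable and send the initial state to infinity.
If the initial idleness diverges, the limiting ratio is at most $\e^{-p}$.
Otherwise it is at most $\e^{-\theta X_1}$, where $X$ is the input with its drift.
The mean of $\e^{-\theta X_1}$ is less than one exactly when $0<\theta<\theta_c$.

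For the minorization, we observe that a sufficiently large jump switches off the regulator until time one.
Suppose that the input jumps, then falls a long way, and then jumps again.
A small first jump lets the fall create a large queue, whereas a large first jump prevents it.
All intermediate queue values therefore occur.
A large second jump moves idleness without affecting the queue.
The terminal state is thus a Lipschitz function of the two jump sizes whose image covers a fixed square, and this is enough to bound its law below by a multiple of Lebesgue measure on that square.

\subsection{Related literature}

The only earlier proof known to us is that of Pang and You \cite{PY}.
They construct a function comparable to $W$ that satisfies the oblique derivative condition, estimate its integro-differential generator, and justify Dynkin's formula by localization.
Their minorization is local near the noiseless equilibrium.
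It uses a nonexpansiveness estimate, perturbation bounds around a reference trajectory, and a bi-Lipschitz estimate for the queue, and it is extended to compact sets by deterministic attraction and small-ball probabilities.
After verifying the Feller property, irreducibility, and aperiodicity, they apply the continuous-time theorem of Down et~al.\ \cite{DMT}.
None of these steps is needed below.

We use no result of \cite{PY}, but several ideas come from that paper.
The most important is to control the two coordinates by two jump sizes through a triangular Lipschitz map (\cite{PY}, Appendix~A).
The exponential change of variables and the running supremum occur in their stationary construction (Section~5.4).
The vanishing of idleness under a large initial queue and the function $\e^{\theta_c(q-i)}$ occur in their tail analysis (Lemmas~5 and~6).
These last three devices are used there after ergodicity has been established.
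What we add is the drift inequality for $W$ itself, the global covering argument that replaces the local perturbation analysis, and the direct proof that the critical moments diverge.

With Brownian input, the equation is the JSQ limit of Eschenfeldt and Gamarnik \cite{EG}.
Braverman \cite{Br} establishes its exponential ergodicity through a Lyapunov function derived from the fluid model, and Banerjee and Mukherjee \cite{BM} give a regenerative proof of ergodicity.

Deducing a drift inequality from limits over large initial states is familiar from the fluid-limit method; see Dai \cite{Dai}.
For smooth systems, the passage from a covered ball to a lower bound on the law belongs to the controllability approach of Agrachev et~al.\ \cite{AKSS}.
Nersesyan and Raqu\'epas \cite{NR} carry it out for Poisson noise using Sard's theorem.
Our final contraction argument is that of Hairer and Mattingly \cite{HM}; we include it because it takes only a few lines.

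\subsection{Organization and notation}

Section~\ref{sec:model} introduces the equation and the results.
Section~\ref{sec:drift} proves the drift inequality, and Section~\ref{sec:harris} proves the minorization and the results of Section~\ref{sec:results}.
Section~\ref{sec:conclusion} concludes.
Appendices~\ref{app:pathwise} and~\ref{app:input} contain the routine proofs of well-posedness and of the input decomposition.

The state space is $E=[0,\infty)^2$, with generic point $y=(i,q)$.
For a c\`adl\`ag path $x$, put $\|x\|_t=\sup_{0\le s\le t}|x_s|$.
For a signed measure $\mu$ on $E$ and a measurable $V\ge1$, put $\mu(f)=\int f\dd\mu$ and $\|\mu\|_V=\sup_{|f|\le V}|\mu(f)|=|\mu|(V)$.
Planar Lebesgue measure is denoted by $\Leb$.

\section{The reflected SDE and main results}\label{sec:model}

\subsection{Dynamics and scalar reduction}

Let $1<\alpha<2$ and $\beta,\cA>0$.
Let $S$ be the mean-zero $\alpha$-stable L\'evy process with L\'evy measure $\cA x^{-1-\alpha}\dd x$ on $(0,\infty)$, and put $X_t=S_t+\beta t$.
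Then, for $\theta\ge0$,
\[
\E\e^{-\theta X_t}=\e^{t\Phi(\theta)},
\qquad
\Phi(\theta)=\kappa_\alpha\theta^\alpha-\beta\theta,
\qquad
\kappa_\alpha=\frac{\cA\Gamma(2-\alpha)}{\alpha(\alpha-1)}.
\]
With $\theta_c:=(\beta/\kappa_\alpha)^{1/(\alpha-1)}$, we have $\Phi<0$ on $(0,\theta_c)$ and $\Phi(\theta_c)=0$.
The process $Y=(I,Q)$ started at $y=(i,q)\in E$ is the c\`adl\`ag solution of
\begin{equation}\label{eq:sde}
I_t=i+X_t-\int_0^t(I_s+Q_s)\dd s+U_t\ge0,
\qquad
Q_t=q-\int_0^tQ_s\dd s+U_t,
\end{equation}
where $U$ is nondecreasing, $U_0=0$, and $\dd U$ is carried by $\{t:I_t=0\}$.
Subtracting the two equations gives
\begin{equation}\label{eq:difference}
Q_t-I_t=q-i-X_t+\int_0^tI_s\dd s.
\end{equation}

We work with $(H_t,R_t)=\e^t(I_t,Q_t)$, which is driven by
\[
Z_t:=\int_{(0,t]}\e^s\dd X_s=\e^tX_t-\int_0^t\e^sX_s\dd s.
\]

\begin{proposition}[Scalar form and well-posedness]\label{prop:scalar}
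For $y\in E$ and a c\`adl\`ag path $z$ with $z_0=0$, the equation
\begin{equation}\label{eq:R}
R_t=q+\sup_{0\le s\le t}\Bigl[\int_0^sR_u\dd u-i-z_s\Bigr]^+
\end{equation}
has a unique c\`adl\`ag solution on every interval $[0,T]$.
It is nondecreasing in $t$ and measurable in $(y,z)$.
Solutions with the same $y$ and inputs $z,\widetilde z$ satisfy
\begin{equation}\label{eq:lipschitz}
\|R-\widetilde R\|_t\le\e^t\|z-\widetilde z\|_t.
\end{equation}
Define
\begin{equation}\label{eq:H}
H_t:=i-q+z_t+R_t-\int_0^tR_s\dd s.
\end{equation}
For $z=Z$, the process $Y_t=\e^{-t}(H_t,R_t)$ is the pathwise unique solution of \eqref{eq:sde}, and it is a time-homogeneous Markov process on $E$.
\end{proposition}

The drift inequality and the minorization use the same splitting of $Z$ into large jumps and a remainder.

\begin{lemma}[Decomposition of the input]\label{lem:input}
On $[0,1]$ we have $Z=L+J$, where $L$ and $J$ are independent c\`adl\`ag processes started at zero with the following properties.
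\begin{itemize}
\item[\textup{(i)}] $J_t$ is the sum of the sizes $a$ over the points $(s,a)$ with $s\le t$ of a Poisson process on $(0,1]\times(0,\infty)$.
Its intensity has finite total mass $\Lambda$ and a density that is at least $\cA a^{-1-\alpha}$ for $a\ge1$.
For $p>0$, $\E J_1^p<\infty$ if and only if $p<\alpha$.
\item[\textup{(ii)}] $L$ has independent increments, $\|L\|_1$ has exponential moments of all orders, and $\Pp(L_{2/3}-L_{1/3}\le-x)>0$ for every $x$.
\end{itemize}
\end{lemma}

Proposition~\ref{prop:scalar} is proved in Appendix~\ref{app:pathwise} and Lemma~\ref{lem:input} in Appendix~\ref{app:input}.

\subsection{Invariant distribution and exponential convergence}\label{sec:results}

Write $P_t$ for the transition kernel of $Y$, write $\Pp_y$ and $\E_y$ when $Y_0=y$, and set $W_{p,\theta}(i,q):=(1+i)^p\e^{\theta q}$.

\begin{theorem}[Exponential ergodicity in weighted total variation]\label{thm:main}
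The process $Y$ has a unique invariant probability measure $\pi$.
Whenever $0<p<\alpha$ and $0<\theta<\theta_c$, we have $\pi(W_{p,\theta})<\infty$, and there exist $M_{p,\theta}<\infty$ and $\rho_{p,\theta}>0$ with
\[
\|P_t(y,\cdot)-\pi\|_{W_{p,\theta}}\le M_{p,\theta}W_{p,\theta}(y)\e^{-\rho_{p,\theta}t},
\qquad y\in E,\quad t\ge0.
\]
\end{theorem}

\begin{corollary}[Positive Harris recurrence]\label{cor:harris}
If $\pi(F)>0$, then $\int_0^\infty\1_F(Y_t)\dd t=\infty$ almost surely from every initial state.
Thus $Y$ is positive Harris recurrent.
\end{corollary}

The upper limits on $p$ and $\theta$ in the theorem cannot be relaxed.

\begin{corollary}[Exact moment domain]\label{cor:moments}
For $p,\theta\ge0$, $\pi(W_{p,\theta})$ is finite if and only if $p<\alpha$ and $\theta<\theta_c$.
\end{corollary}

\section{Lyapunov drift estimates}\label{sec:drift}

We read off three bounds from \eqref{eq:R} and use them to follow the process from a large initial state.

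\subsection{Pathwise bounds}

\begin{lemma}[Bounds for a fixed input]\label{lem:bounds}
In the setting of Proposition~\ref{prop:scalar}, put $g_t:=\sup_{0\le s\le t}(-z_s)\ge0$.
Then
\begin{subequations}
\begin{gather}
q\le R_t\le\e^t(q+g_t),\label{eq:R-bound}\\
R_1\le\max\{q,\ \e(q+g_1)-i\},\label{eq:R1-bound}\\
0\le H_t\le\max\Bigl\{i+z_t-qt,\ \sup_{0\le s\le t}\bigl[z_t-z_s-q(t-s)\bigr]\Bigr\}\le i+2\|z\|_t.\label{eq:H-bound}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $q\le R_s\le q+g_t+\int_0^sR_u\dd u$ for $s\le t$, so Gronwall's inequality gives \eqref{eq:R-bound}.
Consequently $\int_0^1R_u\dd u\le(\e-1)(q+g_1)$, and inserting this in \eqref{eq:R} gives \eqref{eq:R1-bound}.
With $\xi_t:=i+z_t-\int_0^tR_u\dd u$, equations \eqref{eq:R} and \eqref{eq:H} say that
\[
H_t=\xi_t+\sup_{s\le t}[-\xi_s]^+=\max\Bigl\{\xi_t,\ \sup_{s\le t}(\xi_t-\xi_s)\Bigr\}.
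\]
Since $R\ge q$, this gives \eqref{eq:H-bound}.
\end{proof}

\subsection{The weight as a Lyapunov function}

\begin{proposition}[Drift inequality at time one]\label{prop:drift}
Let $0<p<\alpha$, $0<\theta<\theta_c$, and $W=W_{p,\theta}$.
There are $\gamma\in(0,1)$ and $B,C\in(0,\infty)$ such that
\[
P_tW\le CW\quad(0\le t\le1),
\qquad
P_1W\le\gamma W+B.
\]
\end{proposition}

\begin{proof}
Drive all initial states by the same input $z=Z$.
Since $J\ge0$, we have $g_1\le\|L\|_1$.
For $t\le1$, Lemma~\ref{lem:bounds} gives $Q_t\le q+\|L\|_1$ and $I_t\le i+2\|L\|_1+2J_1$.
Therefore
\[
\frac{W(Y_t)}{W(y)}\le D:=(1+2J_1)^p(1+2\|L\|_1)^p\e^{\theta\|L\|_1},
\qquad y\in E.
\]
By Lemma~\ref{lem:input} and independence, $C:=\E D$ is finite.
This proves the first inequality.
It also makes $P_1W$ bounded on compact sets, so the second inequality will follow from
\begin{equation}\label{eq:ratio}
\limsup_{|y|\to\infty}\frac{P_1W(y)}{W(y)}\le\max\{\e^{-p},\e^{\Phi(\theta)}\}<1.
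\end{equation}
Take a sequence $y_n=(i_n,q_n)$ that realizes this upper limit, and write $Y^n=(I^n,Q^n)$ for the solution from $y_n$.
After passing to a subsequence, we are in one of two cases.

\textit{Case 1: $i_n\to\infty$.}
By \eqref{eq:R1-bound}, $Q^n_1\le q_n$ as soon as $i_n\ge\e g_1$.
By \eqref{eq:H-bound}, $I^n_1\le(i_n+2\|Z\|_1)/\e$.
Hence, on every path,
\[
\limsup_n\frac{W(Y^n_1)}{W(y_n)}\le\e^{-p}.
\]

\textit{Case 2: $(i_n)$ is bounded and $q_n\to\infty$.}
Let $0<\delta<t\le1$.
In the maximum in \eqref{eq:H-bound}, the first term and the terms with $s\le t-\delta$ tend uniformly to $-\infty$.
Thus $\limsup_nI^n_t\le\sup_{t-\delta\le s\le t}|Z_t-Z_s|$, and $I^n_t\to0$ at every continuity point $t\in(0,1]$ of $Z$.
These points include all but countably many $t$ and, almost surely, $t=1$.
The paths $I^n$ are uniformly bounded on $[0,1]$ by \eqref{eq:H-bound}, so $\int_0^1I^n_s\dd s\to0$ as well.
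Now \eqref{eq:difference} gives $\limsup_n(Q^n_1-q_n)\le-X_1$, whence almost surely
\[
\limsup_n\frac{W(Y^n_1)}{W(y_n)}\le\e^{-\theta X_1}.
\]

In both cases the ratios are dominated by $D$.
The reverse Fatou lemma and $\E\e^{-\theta X_1}=\e^{\Phi(\theta)}$ prove \eqref{eq:ratio}.
\end{proof}

\section{Harris recurrence and exponential ergodicity}\label{sec:harris}

We next minorize the same kernel $P_1$ on arbitrarily large compact sets.
Together with the drift inequality, this makes $P_1$ a strict contraction.

\subsection{Minorization at time one}

\begin{proposition}[Minorization on compact sets]\label{prop:minorization}
For every $K\ge1$ there is a nonzero finite measure $\nu$ on $E$ such that $P_1(y,\cdot)\ge\nu$ for all $y\in[0,K]^2$.
\end{proposition}

\begin{proof}
\textit{A long fall.}
Choose $m_0$ with $\Pp(\|L\|_{1/3}\le m_0)>0$, and put $r:=\e(K+m_0)$.
Consider the event
\[
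\mathcal E:=\bigl\{\|L\|_{1/3}\le m_0,\quad L_{2/3}\le-(r+K+2),\quad\|L\|_1\le m_1\bigr\}.
\]
By Lemma~\ref{lem:input}(ii), the first two conditions hold together with positive probability.
We can therefore fix $m_1$ so large that $\Pp(\mathcal E)>0$.
Set
\[
A:=4(K+m_1),\qquad G:=[3A,4A]\times[r,r+1].
\]

\textit{Covering the square $G$.}
Fix $y\in[0,K]^2$, a path $L$ in $\mathcal E$, and times $\sigma\in(0,\frac13)$ and $\tau\in(\frac23,1)$.
For $(a,b)\in[1,A]\times[A,6A]$, let $\Psi(a,b)$ be the value of $(H_1,R_1)$ for the input
\[
z=L+a\1_{[\sigma,1]}+b\1_{[\tau,1]}.
\]
Since $z\ge-m_1$, \eqref{eq:R-bound} gives $R\le\e(K+m_1)$ on $[0,1]$.
From the time of an added jump of size at least $A$ onward, the bracket in \eqref{eq:R} is thus at most $\e(K+m_1)+m_1-A\le0$.
In other words, \emph{such a jump freezes $R$ at its pre-jump value until time one}.

This always applies to the second jump, so the path $R$ on $[0,1]$ does not depend on $b$.
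By \eqref{eq:H},
\[
\Psi(a,b)=\bigl(b+\eta(a),\ \varphi(a)\bigr),
\qquad
\varphi(a):=R_1,
\qquad
\eta(a):=i-q+L_1+a+R_1-\int_0^1R_s\dd s.
\]
As $R$ is nonnegative and nondecreasing, $|\eta(a)|\le K+m_1+A+\e(K+m_1)\le2A$.
When $a=A$, the first jump already freezes $R$, and we use \eqref{eq:R-bound}.
When $a=1$, we take $s=2/3$ in \eqref{eq:R}.
This gives
\[
\varphi(A)=R_{\sigma-}\le\e(K+m_0)=r,
\qquad
\varphi(1)\ge-K-L_{2/3}-1\ge r+1.
\]
The function $\varphi$ is continuous by \eqref{eq:lipschitz}.
Given $(h,v)\in G$, the intermediate value theorem therefore provides $a\in[1,A]$ with $\varphi(a)=v$.
Then $b:=h-\eta(a)$ lies in $[A,6A]$, and $\Psi(a,b)=(h,v)$.
Hence the image of $\Psi$ contains $G$.

\textit{Integration.}
By \eqref{eq:lipschitz} and \eqref{eq:H}, $\Psi$ is Lipschitz with an absolute constant $C_0$.
A $C_0$-Lipschitz map between subsets of the plane multiplies outer Lebesgue measure by at most $C_0^2$ (\cite{EvG}, Sections~2.2 and~2.4).
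For a Borel set $F$ we have $F\cap G\subset\Psi(\Psi^{-1}(F))$, and so
\[
\Leb(\Psi^{-1}(F))\ge C_0^{-2}\Leb(F\cap G).
\]
Now restrict to the event that $\mathcal E$ occurs and the Poisson process of Lemma~\ref{lem:input}(i) consists of exactly two points, $(\sigma,a)\in(0,\frac13)\times[1,A]$ and $(\tau,b)\in(\frac23,1)\times[A,6A]$.
The Poisson process is independent of $L$, and such two-point configurations have density at least $\e^{-\Lambda}\cA^2(6A)^{-2-2\alpha}$ in $(\sigma,a,\tau,b)$.
Integrating first in $(a,b)$ yields
\[
\Pp_y\bigl((H_1,R_1)\in F\bigr)\ge\frac{\Pp(\mathcal E)\,\e^{-\Lambda}\cA^2}{9\,C_0^2\,(6A)^{2+2\alpha}}\,\Leb(F\cap G).
\]
The right side does not depend on $y\in[0,K]^2$.
Since $Y_1=\e^{-1}(H_1,R_1)$, the proposition follows.
\end{proof}

\subsection{Contraction and exponential convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We follow Hairer and Mattingly \cite{HM}.
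Take $W,\gamma,B,C$ from Proposition~\ref{prop:drift} and fix $\gamma'\in(\gamma,1)$.
The set $\mathcal K:=\{W\le2B/(\gamma'-\gamma)\}$ is compact, so Proposition~\ref{prop:minorization} gives a nonzero $\nu$ with $P_1(y,\cdot)\ge\nu$ for $y\in\mathcal K$.
Put
\[
k:=\frac B{\nu(E)},\qquad V:=W+k,\qquad\lambda:=\frac{\gamma'+k}{1+k}<1.
\]
If $y$ and $y'$ both lie in $\mathcal K$, the common part $\nu$ cancels from $P_1(y,\cdot)-P_1(y',\cdot)$, and $\nu(V)\ge B$.
Thus, for all $y,y'\in E$,
\begin{align*}
\|P_1(y,\cdot)-P_1(y',\cdot)\|_V
&\le\gamma\bigl(W(y)+W(y')\bigr)+2k+2B\1_{\{(y,y')\notin\mathcal K^2\}}\\
&\le\gamma'\bigl(W(y)+W(y')\bigr)+2k
\le\lambda\bigl(V(y)+V(y')\bigr).
\end{align*}
The second inequality uses the definition of $\mathcal K$, and the third uses $W\ge1$.
If $\mu=\mu^+-\mu^-$ is the Jordan decomposition of a nonzero signed measure of total mass zero, integration against $\mu^+(\mathrm dy)\mu^-(\mathrm dy')/\mu^+(E)$ gives $\|\mu P_1\|_V\le\lambda\|\mu\|_V$.

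The probability measures that integrate $V$ form a complete metric space under $\|\cdot\|_V$.
By Banach's fixed-point theorem, one of them, $\pi$, satisfies $\pi P_1=\pi$.
For $t=n+s$ with $n\ge0$ an integer and $0\le s<1$,
\[
\|P_t(y,\cdot)-\pi\|_W
\le\lambda^n\|P_s(y,\cdot)-\pi\|_V
\le\lambda^{t-1}\bigl(C+k+\pi(V)\bigr)W(y).
\]
This is the required estimate, with $\rho_{p,\theta}=-\log\lambda$.
In particular, $P_tf\to\pi(f)$ pointwise for every bounded measurable $f$.
It follows that $\pi$ does not depend on $(p,\theta)$, and that $\pi(P_sf)=\lim_tP_{t+s}f=\pi(f)$ for every $s\ge0$.
Finally, any invariant probability measure $\pi'$ satisfies $\pi'(f)=\pi'(P_tf)\to\pi(f)$, so $\pi'=\pi$.
\end{proof}

\subsection{Recurrence and the moment domain}

\begin{proof}[Proof of Corollary~\ref{cor:harris}]
Let $u(y):=\Pp_y(\int_0^\infty\1_F(Y_t)\dd t=\infty)$.
By the Markov property and Theorem~\ref{thm:main}, $u=P_tu\to\pi(u)$, so $u$ is constant.
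By L\'evy's zero--one law, $u(Y_n)$ converges to the indicator of the event in question, so this constant is $0$ or $1$.
It is not $0$, because the reverse Fatou lemma gives
\[
\E_y\Bigl[\limsup_n\frac1n\int_0^n\1_F(Y_t)\dd t\Bigr]\ge\pi(F)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Since $W_{p,\theta}$ is nondecreasing in $p$ and $\theta$, Theorem~\ref{thm:main} gives sufficiency.
For necessity, it is enough to show that $\pi$ integrates neither $i^\alpha$ nor $\e^{\theta_cq}$.

By \eqref{eq:H} and the monotonicity of $R$, we have $\e I_1\ge J_1+L_1-q$.
The variables $J_1$ and $L_1$ are independent and $\E J_1^\alpha=\infty$, so $\E_yI_1^\alpha=\infty$ for every $y$.
Invariance gives $\int i^\alpha\,\pi(\mathrm dy)=\infty$.

Next let $h(i,q):=\e^{\theta_c(q-i)}$.
The process $I$ is right-continuous and is positive at every jump time of $X$, so $\int_0^1I_s\dd s>0$ almost surely.
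By \eqref{eq:difference} and $\Phi(\theta_c)=0$,
\[
P_1h(y)=h(y)\,\E_y\exp\Bigl(-\theta_cX_1+\theta_c\int_0^1I_s\dd s\Bigr)>h(y),\qquad y\in E.
\]
Since $\pi(P_1h)=\pi(h)$, this forces $\pi(h)=\infty$.
As $h\le\e^{\theta_cq}$, the proof is complete.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both hypotheses of Harris' theorem can be checked directly on the scalar equation \eqref{eq:R} over one unit of time.
Each threshold in Theorem~\ref{thm:main} enters the proof once: $p<\alpha$ makes the dominating variable $D$ integrable, and $\theta<\theta_c$ makes $\E\e^{-\theta X_1}$ less than one.
The minorization uses only the Lipschitz dependence of the terminal state on two jump sizes and the fact that its image covers a square.
As in \cite{PY}, the convergence rate is not explicit.

\appendix

\section{Well-posedness}\label{app:pathwise}

We use Skorokhod's lemma (\cite{Wh}, Sections~13.5 and~14.2).
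For a c\`adl\`ag path $\xi$ with $\xi_0\ge0$, it states that $\ell_t=\sup_{s\le t}[-\xi_s]^+$ is the unique nondecreasing c\`adl\`ag function with $\ell_0=0$ such that $\xi+\ell\ge0$ and $\dd\ell$ is carried by $\{\xi+\ell=0\}$.

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
Write $\mathcal T_zR$ for the right side of \eqref{eq:R}.
It is nondecreasing and c\`adl\`ag, and
\[
\|\mathcal T_zR-\mathcal T_{\widetilde z}\widetilde R\|_t\le\|z-\widetilde z\|_t+\int_0^t\|R-\widetilde R\|_s\dd s.
\]
Picard iteration gives existence and measurability.
Gronwall's inequality gives uniqueness and \eqref{eq:lipschitz}.

Put $(H_t,R_t)=\e^t(I_t,Q_t)$.
By integration by parts, the two equations in \eqref{eq:sde} are equivalent to
\[
R_t-q=\int_{(0,t]}\e^s\dd U_s,
\qquad
H_t=\Bigl(i+Z_t-\int_0^tR_s\dd s\Bigr)+(R_t-q).
\]
The side conditions become: $H\ge0$, the function $R-q$ is nondecreasing from zero, and $\dd R$ is carried by $\{H=0\}$.
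By Skorokhod's lemma, this system is equivalent to \eqref{eq:R} and \eqref{eq:H} with $z=Z$, together with $U_t=\int_{(0,t]}\e^{-s}\dd R_s$.
Finally, $Y_{t+\cdot}$ solves \eqref{eq:sde} from $Y_t$ with input $X_{t+\cdot}-X_t$.
Uniqueness, measurability, and the stationary independent increments of $X$ give the Markov property.
\end{proof}

\section{Properties of the stable input}\label{app:input}

We use the moment criterion for L\'evy processes (\cite{Sa}, Theorems~25.3 and~25.18).
Let $f(x)=(x\vee1)^p$ or $f(x)=\e^{px}$ with $p>0$.
For a L\'evy process $\xi$ with L\'evy measure $\Pi$, the quantities $\int_{|x|>1}f(|x|)\,\Pi(\mathrm dx)$, $\E f(|\xi_1|)$, and $\E f(\|\xi\|_1)$ are either all finite or all infinite.

\begin{proof}[Proof of Lemma~\ref{lem:input}]
Let $X''$ be the sum of the jumps of $X$ that exceed $1/3$, and let $X'=X-X''$.
These are independent L\'evy processes.
Put $L_t=\int_{(0,t]}\e^s\dd X'_s$ and $J_t=\int_{(0,t]}\e^s\dd X''_s$.

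The jumps of $J$ are the images of those of $X''$ under $(s,x)\mapsto(s,\e^sx)$.
They form a Poisson process with integrable intensity density $\cA\e^{\alpha s}a^{-1-\alpha}\1_{\{a>\e^s/3\}}$, and $\e^s/3<1$ for $s\le1$.
Since $X''_1\le J_1\le\e X''_1$, the moment criterion completes the proof of (i).

The process $L$ has independent increments and satisfies $\|L\|_1\le2\e\|X'\|_1$.
As $X'$ has bounded jumps, the criterion gives all exponential moments.
Finally, $L_{2/3}-L_{1/3}\le Z_{2/3}-Z_{1/3}$.
By stability, the right side has the law of $c_1S_1+c_2$, where $c_1=(\int_{1/3}^{2/3}\e^{\alpha s}\dd s)^{1/\alpha}>0$ and $c_2$ is a constant.
The variable $S_1$ is not bounded below, because $\log\E\e^{-\theta S_1}=\kappa_\alpha\theta^\alpha$ grows faster than linearly.
This proves (ii).
\end{proof}

\end{document}
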